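\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\kk}{\mathbf k}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\begin{center}
{\LARGE\bf Integrable oscillator chains with arbitrary\\[2mm]
frequencies from quantum algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The oscillator chains generated by the non-standard deformation of $sl(2,\R)$ are extended to $N$ oscillators with arbitrary distinct frequencies, and the integrable extensions are classified. The Hamiltonian may be any analytic perturbation of the harmonic chain that depends on the three generators and on one anisotropic oscillator term. It is proven to be integrable near the equilibrium for all $N$, with integrals analytic in the frequencies, if and only if a radial canonical map carries each of its energy levels to a level of an explicit four-parameter system. Three oscillators are enough to decide this property. The integrals of motion are obtained in closed form, centrifugal terms included. The Garnier and Kirchhoff--Pohozaev systems are special cases. The superintegrable chain of Ballesteros and Herranz is shown to have integrable extensions, whereas their basic chain has none.
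\end{abstract}

\section{Introduction}

Coalgebra symmetry turns a one-particle dynamical algebra into integrable systems with any number of degrees of freedom \cite{BR}. Ballesteros and Herranz \cite{BH} applied this method to the non-standard deformation of $sl(2,\R)$ and obtained completely integrable long-range deformations of $N$ harmonic oscillators. These chains are now known to have $2N-3$ universal integrals, and their St\"ackel version is maximally superintegrable \cite{BHMR}. They describe motions on curved spaces \cite{BEHR}, and their symmetry algebras have been studied recently \cite{JMZ} (see \cite{Rev} for a review). However, all the oscillators in these chains have the same frequency. When the frequencies are different the coproducts of the Casimir are no longer conserved, and the method does not tell which nonlinear couplings remain integrable.

In this paper we solve that problem for analytic Hamiltonians that depend on the three generators and on one anisotropic oscillator term. Several integrable systems of this type are known without deformation. The quartic system of Garnier \cite{Gar} and its relatives of Neumann type \cite{Mos,Woj} are classical, and belong to the theory of separation in elliptic and cyclidic coordinates \cite{KKM}. The Kirchhoff--Pohozaev equation has lately been shown to have infinitely many conservation laws \cite{BM}, which are in involution \cite{CKV,BHMP}. We place such systems and their non-standard deformations in one explicit family. Our main result is that \emph{this family contains every integrable case}. No assumption is made on the degree or form of the integrals, and the Hamiltonian need not be polynomial in the momenta. To our knowledge, this classification is new even in the undeformed case.

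Section 2 introduces the frequencies and the coordinates that will be used. In Section 3 the integrable family is constructed together with its integrals. Section 4 contains the classification, which follows from a study of simple and double resonances. In Section 5 it is applied to the Hamiltonians of \cite{BH}. The last Section comments on the scope of the results.

\section{From the deformed coproduct to unequal frequencies}

The $N$-particle realization of the non-standard Poisson coalgebra is \cite{BH}
\begin{align}
J_-&=\sum_{i=1}^N q_i^2,\qquad
J_3=\sum_{i=1}^N\frac{\sinh zq_i^2}{zq_i^2}\,q_ip_i\,e^{zK_i},\qquad
K_i=\sum_{k>i}q_k^2-\sum_{k<i}q_k^2,\nonumber\\
J_+&=\sum_{i=1}^N\left(\frac{\sinh zq_i^2}{zq_i^2}\,p_i^2+\frac{zb_i}{\sinh zq_i^2}\right)e^{zK_i},
\end{align}
where $z$ and the $b_i$ are real and $\{J_-,J_+\}=4J_3$. Let us introduce the coordinates
\begin{equation}\label{xi}
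x_i=q_i\left(\frac{\sinh zq_i^2}{zq_i^2}\right)^{1/2}e^{-zK_i/2}
\end{equation}
and their conjugate momenta $\pi_i$. They are a Cartesian counterpart of the spherical coordinates of \cite{BEHR}. Essentially the same map is used in \cite{CGRS} for a stochastic transport model. We write
\begin{equation}
X_i=x_i^2,\qquad Y_i=x_i\pi_i,\qquad W_i=\pi_i^2+\frac{b_i}{x_i^2},
\end{equation}
denote their sums over $i$ by $X,Y,W$, and set $T=XW-Y^2$. A telescoping sum gives
\begin{equation}\label{tel}
e^{zJ_-}\sum_{i\le m}X_i=\frac1{2z}\Big(\exp\Big\{2z\sum_{i\le m}q_i^2\Big\}-1\Big).
\end{equation}
The case $m=N$ determines $J_-$ in terms of $X$, and the other cases then invert (\ref{xi}).

The centrifugal part of $J_+$ is $\sum b_i/X_i$. Its kinetic part is $\sum_{ij}G_{ij}Y_iY_j$, where
\[
G_{ij}=\sum_k\frac{\sinh zq_k^2}{z}\,e^{zK_k}\,
\frac{\partial\log X_i}{\partial(q_k^2)}\frac{\partial\log X_j}{\partial(q_k^2)} .
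\]
The derivative of $\log X_i$ equals $z$, $z\coth zq_i^2$ or $-z$ according as $k<i$, $k=i$ or $k>i$. Put $t_k=e^{zK_k-zq_k^2}$ and $t_0=e^{zJ_-}$, so that $t_{k-1}=e^{zK_k+zq_k^2}$. For $i<j$ we get
\[
\frac2z\,G_{ij}=(t_0-t_{i-1})+(t_{i-1}+t_i)-(t_i-t_{j-1})-(t_{j-1}+t_j)+(t_j-t_N)=t_0-t_N,
\]
that is, $G_{ij}=z^2X$. In the same way $G_{ii}=z^2X+1/X_i$. Therefore
\begin{equation}\label{dict}
\frac{\sinh zJ_-}{z}=X,\qquad J_+=W+z^2XY^2,\qquad J_3=Y\cosh zJ_-,
\end{equation}
where the last formula follows from $\{J_-,J_+\}=4J_3$. In particular, $XJ_+-J_3^2=T$.

Unequal frequencies are now introduced through the function
\begin{equation}\label{V}
V=\sum_{i=1}^Na_iX_i=\sum_{i=1}^Na_i\,\frac{\sinh zq_i^2}{z}\,e^{-zK_i},\qquad a_i\in\R .
\end{equation}
This choice comes from the coalgebra. By (\ref{tel}), $e^{zJ_-}V$ is the general linear combination of the $m$-th coproducts of $(e^{2zJ_-}-1)/2z$, which is the potential of the superintegrable chain of \cite{BH}. By a \emph{detuned Hamiltonian} we shall mean a real analytic germ
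\begin{equation}\label{class}
H(J_-,J_+,J_3,V)=J_++\omega^2J_-+V+\text{terms of higher degree},
\end{equation}
the same for all $N$ and all $a_i$. Its small oscillations have frequencies $\omega_i=(\omega^2+a_i)^{1/2}$, and for $a_i=0$ it has coalgebra symmetry. By (\ref{dict}), $H$ can equally be regarded as an arbitrary analytic germ in $X,Y,W,V$ that begins with
\[
h=W+\omega^2X+V .
\]
When dealing with germs, all the $X_i,Y_i,W_i$, and hence the $b_i$, are understood to be small.

\section{Integrable chains with arbitrary frequencies}

Given four real parameters $\alpha,\beta,\rho,\epsilon$, let us define
\[
S=\rho+\epsilon\beta X,\qquad R=1+XS,\qquad \delta=1-\epsilon V,
\]
and consider the Hamiltonian
\begin{equation}\label{G}
\G=R\Big(W+SY^2+\frac V\delta\Big)+\alpha X+\beta X^2 .
\end{equation}
Its form is suggested by separation in cyclidic coordinates \cite{KKM}, but its integrability can be checked directly. For distinct $a_i$ we introduce the functions of Uhlenbeck type (compare \cite{Mos})
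\begin{equation}\label{F}
F_i=(\pi_i+SYx_i)^2+\frac{b_i}{x_i^2}+\chi_iX_i-\sum_{j\ne i}\frac{\beta+\rho a_j+\epsilon a_ia_j}{a_i-a_j}\,M_{ij},
\end{equation}
where
\[
\chi_i=\alpha+\epsilon\beta T+\frac{a_i+\rho V+\beta X}{\delta},\qquad
M_{ij}=X_iW_j+X_jW_i-2Y_iY_j .
\]
Since $\sum_{i<j}M_{ij}=T-\sum b_i$, we have
\begin{equation}\label{sum}
\sum_iF_i+\rho\sum_ib_i=W+(1+R)SY^2+ST+\alpha X+\frac{V+\rho XV+\beta X^2}{\delta}=\G .
\end{equation}

Let a dot denote the derivation $\{\,\cdot\,,\G\}/2R$. Hamilton's equations give
\[
\dot x_i=\pi_i+SYx_i,\qquad \ddot x_i=\frac{b_i}{x_i^3}-\Big(\frac{a_i}{\delta^2}+\psi\Big)x_i,
\]
where $\psi$ is a function that does not depend on $i$. The $M_{ij}$ are unchanged when every $\pi_i$ is replaced by $\dot x_i$. Hence
\[
\delta^2\dot M_{ij}=(a_i-a_j)(X_i\dot X_j-X_j\dot X_i),\qquad \delta^2\dot T=V\dot X-X\dot V .
\]
With $U_i=\beta X+(\rho+\epsilon a_i)V$, it follows that $\delta^2\dot\chi_i=\dot U_i$, and that the sum in (\ref{F}) has derivative $(X_i\dot U_i-U_i\dot X_i)/\delta^2$. Thus
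\[
\dot F_i=\Big[\chi_i+\frac{U_i-a_i}{\delta^2}-\psi\Big]\dot X_i .
\]
The coefficient of $a_i$ in the bracket is $\delta^{-1}+(\epsilon V-1)\delta^{-2}=0$, so the bracket does not depend on $i$. By (\ref{sum}), its product with $\dot X=2RY$ vanishes. Hence the bracket is zero and every $F_i$ is conserved.

Next, $\{F_i,F_j\}$ is a first integral which is analytic at the origin in the $3N$ variables $X_k,Y_k,W_k$, and odd under the reversal of all the $Y_k$. Its lowest part commutes with $\sum_k(W_k+(\alpha+a_k)X_k)$. If the numbers $(\alpha+a_k)^{1/2}$ are real and rationally independent, this part is a polynomial in the $W_k+(\alpha+a_k)X_k$ and $X_kW_k-Y_k^2$, so it is even. Therefore $\{F_i,F_j\}=0$ for such $a_k$, and for all distinct $a_k$ by rationality.

Finally, $\det(\partial F_i/\partial\pi_j)$ is a homogeneous polynomial in the momenta. It does not involve the $b_i$, and it equals $2^N\prod\pi_i$ at $x=0$. For small $x$ it cannot vanish on an open subset of an ellipsoid $\G=\text{const}$ in momentum space. We conclude that \emph{$\G$ is completely integrable for all $N$, all $b_i$ and all distinct $a_i$}, and that near the origin the $F_i$ are independent on a dense subset of each regular energy level.

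For $z=0$, the case $\rho=\epsilon=0$ is the Garnier system. The case $\alpha=\beta=\rho=0$ is the Kirchhoff--Pohozaev system, for which (\ref{F}) with $b_i=0$ gives the integrals found in \cite{BHMP}.

\subsection{The general integrable family}

Let $\Lambda$ and $\Theta$ be analytic germs in $X$, $Y$ and a parameter $E$, with $\Lambda(0)=1$ and $\Theta(0)=0$. The map
\begin{equation}\label{rad}
\phi_E:\quad x_i\mapsto\Lambda^{1/2}x_i,\qquad \pi_i\mapsto\Lambda^{-1/2}(\pi_i+\Theta x_i)
\end{equation}
preserves $T$ and sends $X,Y,V$ to
\[
\xi=\Lambda X,\qquad \eta=Y+\Theta X,\qquad \Lambda V .
\]
It adds $\frac12(\eta\,d\log\xi-Y\,d\log X)$ to $\sum\pi_idx_i$, so it is canonical for each fixed $E$ exactly when $\{\xi,\eta\}=2\xi$. In that case we call it a \emph{radial map}. Radial maps are closed under composition.

Now let $\alpha,\beta,\rho,\epsilon$ and a further quantity $\mu$ be analytic germs in $E$, with $\alpha(0)=\omega^2$ and $\mu=E+O(E^2)$. We write $\G_E$ and $F_{i,E}$ for the corresponding functions (\ref{G}) and (\ref{F}). The equation
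\begin{equation}\label{fam}
\G_E\circ\phi_E=\mu(E)
\end{equation}
has linear part $h=E$, so it can be solved for $E$. The solution $E=H(X,Y,W,V)$ is a detuned Hamiltonian, and we denote by $\F$ the family of all those obtained in this way.

This is a coupling constant metamorphosis \cite{HGDR,SB}, and the usual argument shows that $H$ is completely integrable, with integrals
\begin{equation}\label{Fhat}
\hat F_i=(F_{i,E}\circ\phi_E)\big|_{E=H}.
\end{equation}
Indeed, the differentials of the $F_{i,E}\circ\phi_E$ at frozen $E$ span an isotropic space, generically of dimension $N$. By (\ref{fam}) it contains $dH$, and hence every $d\hat F_i$. Moreover, $\sum\hat F_i=\mu(H)-\rho(H)\sum b_i$, so $dH$ is a combination of the $d\hat F_i$, and these span the whole space. For $b_i=0$ the quadratic part of $\hat F_i$ is $p_i^2+\omega_i^2q_i^2$.

Let us display three members of $\F$, where $X=z^{-1}\sinh zJ_-$. All of them tend to $\sum(p_i^2+\omega_i^2q_i^2+b_i/q_i^2)$ as $z\to0$. First, $\G$ itself with $\rho=0$, $\epsilon=\beta=z$ and $\alpha=\omega^2$ reads
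\begin{equation}
H=\cosh^2(zJ_-)\Big(J_++\frac{V}{1-zV}\Big)+\omega^2X+zX^2 .
\end{equation}
Second, take $\Lambda=e^{zJ_-}$ and $\Theta=-zYe^{-zJ_-}$, so that $\eta=J_3e^{-zJ_-}$, together with $\rho=2z$, $\epsilon=\beta=0$, $\alpha=\omega^2$ and $\mu=E$. This gives
\begin{equation}\label{ex2}
H=J_+e^{zJ_-}+\omega^2\,\frac{e^{2zJ_-}-1}{2z}+e^{3zJ_-}V,
\end{equation}
which extends the superintegrable chain of \cite{BH} to arbitrary distinct frequencies. Third, $\Lambda=(1-zE)^{1/2}$, $\Theta=\rho=0$, $\epsilon=\beta=z/\Lambda$, $\alpha=\omega^2/\Lambda^2$ and $\mu=E/\Lambda$ give
\begin{equation}\label{ex3}
H=V+(1-zV)\Big(J_++\frac{\omega^2X+zX^2}{1+z^2X^2}\Big),
\end{equation}
which extends one of the anharmonic chains of that paper.

\section{Resonances and classification}

The main result is the following. \emph{For a detuned Hamiltonian $H$, these three properties are equivalent.}
\begin{itemize}
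\item[(I)] \emph{For $b_i=0$, every $N$ and every vector $\omega^0$ of distinct positive frequencies, $H$ has $N$ functionally independent first integrals that are analytic in $q$, $p$ and the frequencies near $(0,0,\omega^0)$.}
\item[(II)] \emph{For $b_i=0$, $N=3$ and every such $\omega^0$, $H$ has one first integral, analytic in the same sense, with quadratic part $p_1^2+\omega_1^2q_1^2$.}
\item[(III)] \emph{$H$ belongs to $\F$.}
\end{itemize}
\emph{When they hold, $\phi_E$ and $\alpha,\beta,\rho,\epsilon,\mu$ are uniquely determined by $H$.}

In (I) the integrals are not assumed to commute, and independence is only required for generic frequencies. Section 3 shows that (III) implies (I) and (II). For the converse we approximate $H$ by elements of $\F$ degree by degree, and prove that any remainder contradicts both (I) and (II). Throughout this Section $b_i=0$, and $X,Y,W,V,E$ have degree one.

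\subsection{The first obstruction}

Let a prime denote $\{\,\cdot\,,h\}$. Then $X'=4Y$ and $X''=8(W-\omega^2X-V)$, so $X,X',X'',h$ may replace $X,Y,W,V$. We call a monomial $X^{r_0}(X')^{r_1}(X'')^{r_2}$ \emph{reduced} if $r_2\ge2$, or if $r_2=0$ and $r_1\ne1$. By integration by parts, every homogeneous polynomial is a combination of reduced monomials times powers of $h$, plus a derivative $g(X,Y,h)'$. The reduced monomials of degree at most two are
\begin{equation}\label{five}
1,\qquad X,\qquad X^2,\qquad (X')^2,\qquad (X'')^2 .
\end{equation}

Suppose that some $H^*\in\F$ agrees with $H$ below degree $d\ge2$. For $d=2$ we can take $H^*=h$. The time-one flow of a homogeneous polynomial $g(X,Y,E)$ of degree $d$ is a radial map with $\Lambda-1$ and $\Theta$ of order at least $d-1$. Composing $\phi_E$ with it changes $H^*$ by $-g(X,Y,h)'$ plus higher terms. Likewise, adding $E^d$ to $\mu$, or $E^{d-1}$ to $\alpha$, or $E^{d-2}$ to $\beta$, $\rho$ or $\epsilon$, changes the degree $d$ part of $H^*$ respectively by
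\[
-h^d,\quad h^{d-1}X,\quad h^{d-2}X^2,\quad h^{d-2}(Y^2+hX-\omega^2X^2),\quad h^{d-2}V^2 .
\]
These changes combine linearly in degree $d$. Since $V=h/2-\omega^2X-X''/16$, they are triangular with respect to (\ref{five}), modulo derivatives. Hence $H^*$ can be chosen so that
\begin{equation}\label{P}
H=H^*+P+\text{higher terms},\qquad P=\sum_{j=3}^dh^{d-j}Q_j(X,X',X''),
\end{equation}
where $Q_j$ is a combination of reduced monomials of degree $j$.

Assume that $P\ne0$, and let $n\ge3$ be the largest index with $Q_n\ne0$. Let $\hat Q(\lambda_1,\dots,\lambda_n)$ be the coefficient of $t_1\cdots t_n$ in $Q_n(\sum t_j,\sum\lambda_jt_j,\sum\lambda_j^2t_j)$. Each homogeneous component of $\hat Q$ comes from the monomials with a fixed value of $r_1+2r_2$. Among those present for one such value, take the unique one with least $m=r_1+r_2$. If $m=0$, the component is a non-zero constant. Otherwise $m\ge2$, and we evaluate the component at
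\begin{equation}\label{pt}
\lambda=(1-m,\underbrace{1,\dots,1}_{m-1},0,\dots,0).
\end{equation}
The monomials with larger $r_1+r_2$ contribute zero. The chosen one contributes its coefficient times
\[
r_0!\,(m-1)!\,\big[r_1(1-m)+r_2(1-m)^2\big]=r_0!\,m!\,(m-1)(r_2-1)\ne0 .
\]
Thus $\hat Q$ does not vanish identically on the hyperplane $\sum\lambda_j=0$. More precisely, (\ref{pt}) shows that there are $n_2,n_3\ge1$ with $n_2+n_3=n-1$ such that
\begin{equation}\label{plane}
\hat Q(\lambda_1,\underbrace{\lambda_2,\dots,\lambda_2}_{n_2},\underbrace{\lambda_3,\dots,\lambda_3}_{n_3})\not\equiv0
\qquad\text{on}\quad\lambda_1+n_2\lambda_2+n_3\lambda_3=0 .
\end{equation}

\subsection{Three oscillators}

We pass to the canonical variables $\theta_j,I_j$ defined by
\[
x_j=2\sqrt{I_j/\omega_j}\,\cos(\theta_j/2),\qquad \pi_j=-2\sqrt{\omega_jI_j}\,\sin(\theta_j/2),
\]
and put $\nu_j=4\omega_j$, so that $h=\nu\cdot I$. A power series that is even in each pair $(x_j,\pi_j)$ is a sum of \emph{harmonics}, the $l$-th one being a series in $I$ times
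\[
\zeta^l=e^{il\cdot\theta}\prod_jI_j^{|l_j|},\qquad l\in\mathbb Z^N .
\]
We write $|l|=\sum|l_j|$. For $|l|=n$ the $l$-th harmonic of $P$ is
\begin{equation}\label{Pl}
P_l=c_l(\nu)\,h^{d-n}\zeta^l .
\end{equation}
Here $c_l$ is, up to a non-vanishing factor, the value of $\hat Q$ at the numbers $i\,{\rm sgn}(l_j)\nu_j$, each repeated $|l_j|$ times.

A rational function of $\nu$ will be called \emph{regular} if its poles lie in the hyperplanes $\nu_j=0$ and $\nu_i=\pm\nu_j$. The integrals $\hat F_j=\nu_jI_j+\cdots$ of $H^*$ have regular coefficients. If they depend only on $I$ below some degree, then their harmonics in that degree satisfy $l_j\nu_j\hat F_{i,l}=l_i\nu_i\hat F_{j,l}$, by involutivity. One generating function, obtained by dividing by some $l_j\nu_j\ne0$, therefore removes the $l$-th harmonic from all of them. By iteration we obtain a formal canonical transformation with regular coefficients after which
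\begin{equation}\label{Zstar}
H=Z^*(I,\nu)+P+\text{terms of degree greater than }d .
\end{equation}

Suppose that (II) holds. By averaging over the sign changes of the oscillators, the integral $F=\nu_1I_1+\cdots$ can be taken to be even in each pair. By induction its terms of degree less than $d$ depend only on $I$, and in degree $d$ the equation $\{F,H\}=0$ gives
\[
(l\cdot\nu)F_l=l_1\nu_1P_l .
\]
So $P_l=0$ at every resonance $l\cdot\nu=0$ with $l_1\ne0$ and distinct positive $\nu_j$. Take $l=(\pm1,\pm n_2,\pm n_3)$. Then (\ref{Pl}) contradicts (\ref{plane}), because the purely imaginary points with distinct non-zero moduli are Zariski dense in that plane. Hence \emph{(II) forces $P=0$}.

\subsection{A double resonance}

To contradict (I) we take $N=3n-2$ and divide the indices $2,\dots,N$ into three blocks of size $n-1$. For $r=1,2,3$, let $\kk_r$ have entry $1$ in the first place, $-1$ on the $r$-th block and $0$ elsewhere. The oscillators of the third block will be called \emph{spectators}, and the other $2n-1$ \emph{active}. Let
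\[
\LL=\mathbb Z\kk_1+\mathbb Z\kk_2,\qquad \Pi=\{\nu:\kk_1\cdot\nu=\kk_2\cdot\nu=0\},\qquad \partial_r=\kk_r\cdot\partial_I .
\]
Since $\LL$ contains every integer vector in its span, there is $\nu^0\in\Pi$ with distinct positive entries and $l\cdot\nu^0\ne0$ for all $l\notin\LL$. Birkhoff normalization removes from (\ref{Zstar}) all harmonics outside $\LL$:
\begin{equation}\label{NF}
H=Z(I,\nu)+\sum_{0\ne l\in\LL}\gamma_l(I,\nu)\,\zeta^l .
\end{equation}
The coefficients are rational in $\nu$ and analytic at $\nu^0$. The generating function starts in degree $d$ and has no harmonics in $\LL$, so the harmonics in $\LL$ are unchanged below degree $2d-1$. In particular, $\gamma_l=c_lh^{d-n}+\cdots$ for $l=\pm\kk_1,\pm\kk_2$, and $Z$ is regular below degree $2d-1$. By second-order perturbation theory, its part of degree $2d-1$ is
\begin{equation}\label{second}
-\frac12\sum_{l\notin\LL}\frac{l\cdot\partial_I(P_lP_{-l})}{l\cdot\nu}+\text{regular terms}.
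\end{equation}

Put $\sigma=\partial_1Z$ and $\tau=\partial_2Z$, and let $\bar\nu$ be the orthogonal projection of $\nu$ on $\Pi$. Since $\sigma=\kk_1\cdot\nu+O(I)$ and $\tau=\kk_2\cdot\nu+O(I)$, we can use $(I,\bar\nu-\nu^0,\sigma,\tau)$ as formal coordinates instead of $(I,\nu-\nu^0)$. Let $\mathbb K$ be the field of fractions of the complex formal series in $\bar\nu-\nu^0$ and the spectator actions. Setting $\sigma$, $\tau$ and the active actions equal to zero in
\[
\partial_1^2Z,\qquad\partial_1\partial_2Z,\qquad\partial_2^2Z,\qquad\gamma_l,
\]
we obtain elements $A,B,C,\gamma_l^0$ of $\mathbb K$. By (\ref{Pl}), $\gamma^0_l\ne0$ for $l=\pm\kk_1,\pm\kk_2$.

The role of the spectators is to ensure that $B\ne0$. Consider the part of $B$ of degree $2d-3$ in the spectator actions. It is obtained by applying $\partial_1\partial_2$ to (\ref{second}) at $\nu=\bar\nu$, and adding terms built from the lower parts of $Z$, which are regular. We look for a pole along the hyperplane $\kk_3\cdot\bar\nu=0$ of $\Pi$. Regular functions have none, because a non-zero combination of the $\kk_r$ has at least three non-zero entries.

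In (\ref{second}), only integer combinations $l$ of the three $\kk_r$ can give such a pole. Now $P_lP_{-l}$ is divisible by $\prod I_j^{2|l_j|}$, and it is differentiated only three times before the active actions are set to zero. This leaves $l=\pm\kk_3$. All the $\partial_rh$ vanish on the hyperplane, so the residue is
\[
-2\,c_{\kk_3}c_{-\kk_3}\,h^{2(d-n)}\;\partial_3\!\!\prod_{j\ \rm spectator}\!\!I_j^2\ \not\equiv\ 0 .
\]
Hence $B\ne0$. Replacing $\kk_2$ by $-\kk_2$ changes the sign of $B$, so we may assume from now on that
\begin{equation}\label{cartan}
2B+jA\ne0,\qquad j=0,1,2,\dots
\end{equation}

We now assign weight $0$ to $\mathbb K$, weight $1$ to the active actions, and
\[
\wt\sigma=\wt\tau=\varpi=\tfrac n2-\tfrac14>1,\qquad
\wt\zeta^l=|l|-\tfrac12(m_1+m_2)\quad\text{for }l=m_1\kk_1+m_2\kk_2 .
\]
The variables $u=-\gamma^0_{\kk_1}\zeta^{\kk_1}$ and $v=-\gamma^0_{\kk_2}\zeta^{\kk_2}$ have weight $2\varpi$. Since $|l|\ge(n-1)(|m_1|+|m_2|)$, every other $\zeta^l$ in (\ref{NF}) has larger weight. Each of them is a Laurent monomial in $u$, $v$ and the active actions. Hamilton's equations show that $-i\,d/dt$ raises weights by at least $\varpi$, and that the part which raises them by exactly $\varpi$ is
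\begin{equation}\label{D}
D=\sigma u\,\partial_u+\tau v\,\partial_v+(Au+Bv)\,\partial_\sigma+(Bu+Cv)\,\partial_\tau .
\end{equation}
Indeed, the sum in (\ref{NF}) raises the weights of $I_j$, $u$ and $v$ by at least $2\varpi-1>\varpi$.

Suppose that (I) holds. The integrals can be taken to be even in each pair, since each of them is algebraic over the symmetric functions of its images under the sign changes. In the coordinates of (\ref{NF}) they contain only harmonics in $\LL$. This is because the part of an integral that belongs to one coset of $\LL$ is again an integral, and its terms of lowest total degree in $I$ and $\nu-\nu^0$ commute with $\nu^0\cdot I$.

Together with the $\nu_j$, we thus have $2N$ independent integrals in the $2N+2$ variables $I,\nu,\kk_1\cdot\theta,\kk_2\cdot\theta$. Over $\mathbb K$ there remain $2n+3$ variables, namely the active actions and $\sigma,\tau,u,v$, and at least $2n+1$ independent integrals $\Psi_j$.

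By Ziglin's lemma \cite{Zig}, the $\Psi_j$ can be chosen so that their parts of lowest weight are independent. We recall the argument, since we need it for weights. If those parts are dependent, take a weighted homogeneous relation $\Omega$ of least degree between them, and replace some $\Psi_j$ that occurs in it by $\Omega(\Psi)$. The form $d\Psi_1\wedge\dots\wedge d\Psi_{2n+1}$ is multiplied by a factor of weight exactly $\wt\Omega-\wt\Psi_j$, whereas $\wt\Psi_j$ increases by more than this. So the non-negative number
\[
\wt(d\Psi_1\wedge\dots\wedge d\Psi_{2n+1})-\sum_j\wt\Psi_j
\]
drops by at least $1/4$, and the process stops.

The lowest parts are annihilated by $D$. After adjoining the $2n-1$ active actions to $\mathbb K$, we find that \emph{$D$ has two independent integrals that are polynomial in $\sigma,\tau,u^{\pm1},v^{\pm1}$}.

\subsection{The limiting system}

The vector field (\ref{D}) is a system with exponential interaction, and (\ref{cartan}) is the obstruction of Kozlov and Treshchev \cite{KT}. Our coefficients need not come from a Euclidean metric, so we prove directly that the two integrals cannot exist.

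Let $\Psi=\sum\Psi_{m_1m_2}(\sigma,\tau)u^{m_1}v^{m_2}$ be a non-zero integral of $D$. Its least exponent, for either lexicographic order, satisfies $(m_1\sigma+m_2\tau)\Psi_{m_1m_2}=0$. Thus $\Psi$ is a polynomial with $\Psi_{00}\ne0$. By Ziglin's lemma, now with weight $1$ for $u,v$ and $0$ for $\sigma,\tau$, we may assume that our two integrals have independent parts $\Psi_{00}$.

Write $D=D_0+v(B\partial_\sigma+C\partial_\tau)$ and $\Psi=\Psi^{(0)}+v\Psi^{(1)}+O(v^2)$. The power series in $u$
\[
s_1=(\sigma^2-2Au)^{1/2}=\sigma+O(u),\qquad s_2=\tau-\frac{2Bu}{\sigma+s_1}
\]
are integrals of $D_0$. So $\Psi^{(0)}=\Psi_{00}(s_1,s_2)$, because both sides are integrals of $D_0$ and they agree at $u=0$. The terms linear in $v$ of $D\Psi=0$ now read
\begin{equation}\label{mel}
-D_0(v\Psi^{(1)})=v\left[\frac{B\sigma}{s_1}\,\partial_\sigma\Psi_{00}+\Big(C+B\,\frac{\tau-s_2}{s_1}\Big)\partial_\tau\Psi_{00}\right],
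\end{equation}
with the derivatives evaluated at $(s_1,s_2)$.

Fix an integer $m\ge0$ and put $w=y/(1-Ay/2)$, where $y$ is a formal variable. Along the curve
\[
\sigma=1+Aw,\qquad\tau=-m+Bw,\qquad u=y\frac{dw}{dy},\qquad v=\sum_{j\ge0}v_jy^{j-m},
\]
\[
v_j=\frac1{j!}\prod_{i=0}^{j-1}\Big(B+\frac{iA}2\Big),
\]
the field $D_0$ acts as $y\,d/dy$, and $(s_1,s_2)=(1,-m)$. A series in the image of $y\,d/dy$ has no constant term. Applied to $D_0v=\tau v$, this shows that the constant term of $Bwv$ is $mv_m$. Applied to (\ref{mel}), it then gives
\[
v_m\big[(B+mA)\,\partial_\sigma\Psi_{00}+(C+mB)\,\partial_\tau\Psi_{00}\big](1,-m)=0 .
\]
By (\ref{cartan}), $v_m\ne0$ and $B+mA\ne0$. The scalings $(\sigma,\tau,u,v)\mapsto(s\sigma,s\tau,s^2u,s^2v)$ take integrals to integrals, so the bracket vanishes on the whole line $\tau=-m\sigma$. The Jacobian of the two polynomials $\Psi_{00}$ therefore vanishes on infinitely many lines, contrary to their independence. Hence \emph{(I) forces $P=0$}.

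\subsection{Convergence and uniqueness}

Under (I) or (II), the approximation (\ref{P}) can be continued through all degrees. It yields formal series $\Lambda,\Theta,\alpha,\beta,\rho,\epsilon,\mu$ for which $H$ solves (\ref{fam}). Put $\Gamma(\xi)=-\mu+\alpha\xi+\beta\xi^2$, and let $R$ stand for $R(\xi)$ from now on. Multiplication of (\ref{fam}) by $\xi/R$ shows that, on the level $H=E$,
\begin{equation}\label{level}
-T=f(X,Y,E)+\frac{X\Lambda^2V}{1-\epsilon\Lambda V},\qquad f=R\,\eta^2+\frac{\xi\,\Gamma(\xi)}{R}.
\end{equation}
On the other hand, solving $H=E$ for $W$ expresses $T$ as a convergent series in $X,Y,V,E$. Its coefficients of $V^0$, $V$ and $V^2$ determine $f$, $\Lambda$ and $\epsilon$, which therefore converge. So does
\[
\hat\eta=\frac{\{\xi,f\}}{4\xi}=R\,\eta .
\]
Now $(\xi,\hat\eta,E)$ are analytic coordinates, and in them $f=(\hat\eta^2+\xi\Gamma)/R$. This determines $R$ and $\Gamma$ and proves that they converge, and the same follows for $\eta$ and $\Theta$. Consequently $H\in\F$ with unique data, and the classification is proven.

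\section{Chains with the non-standard kinetic energy}

Formula (\ref{level}) is an explicit test for integrability, which in this Section means property (I). Let us first apply it to $H=J_++\mathcal U(X,V)$, with an arbitrary analytic potential $\mathcal U=\omega^2X+V+\cdots$. In this case
\[
f=(1+z^2X^2)Y^2+X\big(\mathcal U(X,0)-E\big),\qquad
\mathcal U(X,V)-\mathcal U(X,0)=\frac{\Lambda^2V}{1-\epsilon\Lambda V}.
\]
Hence $\epsilon$ is constant and $\xi$ depends only on $X$. The condition $\{\xi,\eta\}=2\xi$ and the coefficient of $Y^2$ in $f$ give
\begin{equation}\label{ode}
R\,\Big(\frac{d\log X}{d\log\xi}\Big)^2=1+z^2X^2 .
\end{equation}
So $R$ and $\eta=\hat\eta/R$ do not depend on $E$, and $X=-\partial_Ef=-\xi\,\partial_E\Gamma/R$ is rational in $\xi$.

Let $z\ne0$. At a finite pole of $X$ the polynomial $R$ vanishes, so the left side of (\ref{ode}) has at most a simple pole, while the right side has a multiple one. Thus $X$ is a polynomial in $\xi$, and comparison of degrees gives $X=\xi$ and $R=1+z^2\xi^2$. Then $\beta=z^2/\epsilon$ is constant, so $R=-\partial_E\Gamma$ has degree at most one, which is absurd.

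If $z=0$, then (\ref{ode}) gives $R=(1+\kappa\xi)^2$ and $X=\xi/(1+\kappa\xi)$ for some constant $\kappa$. Setting $E=0$ in (\ref{level}) we find
\begin{equation}\label{pot}
\mathcal U=\omega^2X+\frac{V+\kappa XV+\beta X^2}{1-\kappa X-\epsilon V},\qquad\kappa^2=\epsilon\beta .
\end{equation}
Conversely, these potentials arise from $\Lambda=(1-\kappa X)^{-1}$, $\Theta=-\kappa Y$, $\rho=2\kappa$, $\alpha=\omega^2-\kappa E$ and $\mu=E$. Therefore \emph{$J_++\mathcal U$ is integrable if and only if $z=0$ and $\mathcal U$ has the form (\ref{pot})}.

For $\epsilon=0$, (\ref{pot}) is the Garnier potential. For $\epsilon\ne0$ it is the Kirchhoff--Pohozaev potential, up to a common shift of the $a_i$ and an isotropic harmonic term. This result also explains the factors that multiply $J_+$ in (\ref{ex2}) and (\ref{ex3}).

For the basic chain $J_++\omega^2J_-$ of \cite{BH}, with $z\ne0$ and $\omega>0$, more can be said. Suppose that it is the restriction to $V=0$ of some $H\in\F$. Then (\ref{level}) gives
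\begin{equation}\label{two}
J_3^2+(\omega^2J_--E)\,\frac{\sinh zJ_-}{z}=R\,\eta^2+\frac{\xi\,\Gamma(\xi)}{R}.
\end{equation}
Fix a small $E>0$. The function (\ref{two}) has a non-degenerate minimum $t_0$ at a small value $J_-=j_0>0$. For the area form $dX\wedge dY/X=d\xi\wedge d\eta/\xi$, both sides are one-dimensional natural Hamiltonians. Their momenta are $J_3$ and $\sqrt R\,\eta$, and their coordinates are
\[
\log\big|\tanh(zJ_-/2)\big|\qquad\text{and}\qquad
\int\frac{d\xi}{\xi\sqrt R}=\log\frac{\xi}{2+\rho\xi+2\sqrt R}.
\]
The two wells have the same period at each level $t$ close to $t_0$. By Abel's inversion formula \cite[\S12]{LL}, they have the same width. So, if $j_\pm(t)$ are the values of $J_-$ at the turning points, the ratio $\tanh(zj_+/2)/\tanh(zj_-/2)$ is algebraic in $t$. Since $zt=(\omega^2j_\pm-E)\sinh zj_\pm$, it follows that $e^{zj_-}$ and $j_-$ are algebraic over $\mathbb C(j_+,e^{zj_+})$.

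We now use Ax's theorem \cite{Ax}: if two power series $y_1,y_2$ without constant term are linearly independent over $\mathbb Q$, then $\mathbb C(y_1,y_2,e^{y_1},e^{y_2})$ has transcendence degree at least three over $\mathbb C$. The series $z(j_\pm-j_0)$ in $(t-t_0)^{1/2}$ must therefore be linearly dependent. Their first terms are opposite, so $j_++j_-=2j_0$. This makes the entire function $(\omega^2j-E)\sinh zj$ symmetric about $j_0>0$, which is impossible because its non-real zeros lie on the imaginary axis. Hence \emph{no detuned Hamiltonian that reduces to $J_++\omega^2J_-$ at $V=0$ is integrable}, whatever its dependence on $V$ and on the momenta.

\section{Concluding remarks}

For equal frequencies, every function of the three generators is integrable. For arbitrary frequencies, the freedom that remains consists of a radial map and five functions of the energy, and the integrals are always given by (\ref{F}) and (\ref{Fhat}). When $b_i=0$, the functions $X,Y,W$ are invariant under rotations of the $x_i$. So $V$ may be replaced by any quadratic form with simple spectrum, for instance by the nearest-neighbour coupling $\sum_{i<N}(x_{i+1}-x_i)^2$.

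The classification concerns Hamiltonians that are integrable for all $N$ and all distinct frequencies, with integrals that depend analytically on the latter. It does not exclude further integrable cases for a particular $N$ or for particular frequency ratios, nor anisotropies of a form other than (\ref{V}). The quantization of the integrals (\ref{F}), and the analogous classification for the standard deformation of $sl(2,\R)$, are not treated here.

\end{document}
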